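\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Four-Dimensional Dominance Reporting in Linear Space\\ via Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nekrich (SoCG 2020) proved that $n$ points in four dimensions can be stored in
$O(n)$ words so that the $k$ points in a dominance range, or in a five-sided
range, are reported in $O(\log^{1+\eps}n+k\log^{\eps}n)$ time. We give a simpler
proof. The difficulty is to recover a point from a name of $O(\log\log n)$ bits.
The original proof renames the point repeatedly, using linked and nested shallow
cuttings at several scales. Here each point has one permanent name, its color in
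a greedy graph coloring. Two shallow cuttings per node of a range tree then
suffice, with no nesting and no links between them. We also give a short proof of
Nekrich's companion bound of $O(n\log^{\eps}n)$ words and $O(\log n+k)$ time, and
of its extension to higher dimensions.
\end{abstract}

\section{Introduction}

A data structure for orthogonal range reporting stores a set $S$ of $n$ points
and, given an axis-parallel box, lists the $k$ points of $S$ in that box. An
emptiness query only asks whether $k=0$. We consider points $(x,y,z,z')$ in four
dimensions and \emph{five-sided} boxes
\[
(-\infty,q_x]\times(-\infty,q_y]\times(-\infty,q_z]\times[a,b].
\]
Dominance queries are the case $a=-\infty$. Throughout, $0<\eps<1$ is an
arbitrary constant.

For forty years, linear space for this problem came with the $O(n^{\eps}+k)$
query time of Bentley and Maurer~\cite{BM80}. Solutions with polylogarithmic
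query time, such as those in~\cite{CE87,Afshani08,Chan13}, put a
three-dimensional structure in every node of a range tree and lost a roughly
logarithmic factor in space. Nekrich~\cite{Nekrich20} removed this factor; see
Table~\ref{tbl:bounds}. Later work on four-dimensional
queries~\cite{Nekrich21,NR23} develops hierarchies of linked shallow cuttings
further, with the aim of lowering the query time. We know of no other proof of
the linear-space bound.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
Reference & Space & Query time\\\hline
\cite{BM80} & $O(n)$ & $O(n^{\eps}+k)$\\
\cite{CE87} & $O(n\log n)$ & $O(\log^2n+k)$\\
\cite{Chan13} & $O(n\log^{1+\eps}n)$ & $O(\log n+k)$\\\hline
\cite{Nekrich20}, reproved as Theorem~\ref{thm:linear} & $O(n)$ &
  $O(\log^{1+\eps}n+k\log^{\eps}n)$\\
\cite{Nekrich20}, reproved as Theorem~\ref{thm:fast} & $O(n\log^{\eps}n)$ &
  $O(\log n+k)$\\\hline
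\end{tabular}
\caption{Bounds for four-dimensional dominance reporting.}
\label{tbl:bounds}
\end{table}

We keep the outer framework of~\cite{Nekrich20}. Each node of a range tree on
$z'$ has a shallow cutting, each cell spends $O(\log\log n)$ bits per point, and
a query that fits in no cell is passed to the children. The main task is
\emph{decoding}, that is, recovering a point from these few bits.
In~\cite{Nekrich20} a point is named by its rank in a cell, so its name must be
translated at every step towards its leaf. Translation needs a pointer to a
larger cell that contains the current one. To stop the cells from growing, each
larger cell receives a shallow cutting of its own. To skip levels of the tree,
this construction is repeated with larger cells for each skip length.

Our proof needs none of these devices. We color $S$ once, with $O(\log^3n)$
colors, so that no color repeats in a sparsely populated orthant of any node. To
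decode a point, we walk down the tree carrying two things that never change: its
color and the cell we started from. At each node, \emph{any} cell containing the
starting cell will do, and point location finds one. The color identifies the
point in that cell, and the point's entry says which node to visit next. Since
every step refers to the starting cell, nothing grows. Since no pointers between
cells are stored, a long skip uses the same cells as a short one.

Two ingredients are borrowed from elsewhere. Coloring small geometric ranges
through a degenerate graph is a known technique; see Aloupis et
al.~\cite{ACCLS09} and Horev, Krakovski and Smorodinsky~\cite{HKS10}. The
schedules for skipping levels come from compact range trees~\cite{Chazelle88}, in
the form given by Chan, Larsen and P\u{a}tra\c{s}cu~\cite{CLP11}. The new step is
to decode with a color and a fixed orthant.

Section~\ref{sec:prelim} states the standard three-dimensional tools that we use.
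Section~\ref{sec:linear} proves the linear-space theorem.
Section~\ref{sec:fast} treats the faster structure. There we retain the pointers
of~\cite{Nekrich20}, but dispense with its nested cuttings and compact tries.

The model is the RAM with words of $\Theta(\log n)$ bits. All query bounds are
worst-case, hidden constants may depend on $\eps$, and $n$ is assumed large in
terms of $\eps$.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Rank Space.}
Sort $S$ along each axis, breaking ties arbitrarily, and replace each coordinate
by its position in $\{0,\dots,n-1\}$. The sorted arrays take $O(n)$ words. With
them we convert a query in $O(\log n)$ time and convert each reported point back
in $O(1)$ time. So we assume that points and queries lie on this grid, and that
no two points share a coordinate.

\paragraph{Shallow Cuttings.}
An \emph{orthant} is a range $x\le q_x$, $y\le q_y$, $z\le q_z$; it places no
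condition on $z'$. Its \emph{apex} $(q_x,q_y,q_z)$ is a grid point. One orthant
lies in another exactly when its apex does.

\begin{fact}[\cite{Afshani08,AT18,Chan13}]
\label{fact:cut}
There is an integer constant $c\ge1$ with the following property. For every set
$X$ of $m\ge1$ grid points and every integer $s\ge1$, there is a family of at
most $c\lceil m/s\rceil$ orthants, called cells, such that
\begin{enumerate}
\item[(i)] each cell contains at most $cs$ points of $X$, and
\item[(ii)] each orthant containing at most $s$ points of $X$ lies in some cell.
\end{enumerate}
Using $O(1)$ words per cell, we can \emph{locate} any orthant in $O(\log\log n)$
time, that is, find a cell containing it or determine that there is none.
\end{fact}

Such a family is an \emph{$s$-shallow cutting} of $X$. Its existence is shown
in~\cite{Afshani08,AT18}. Location is planar orthogonal point
location~\cite{Chan13} in the linear-size subdivision obtained by viewing the
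cells from $z=+\infty$.

The \emph{list} of a cell $C$ is $C\cap X$, numbered in any order. An
\emph{entry} is an occurrence of a point in a list. A cutting has $O(m)$ entries:
if $m\ge s$, there are at most $2cm/s$ lists of length at most $cs$, and
otherwise at most $c$ lists of length at most $m$. The space bound of
Fact~\ref{fact:cut} does not include the lists.

Within a list we use ordinary three-dimensional dominance reporting.

\begin{fact}[\cite{Afshani08}]
\label{fact:dom}
For $m$ points in three dimensions, there is a pointer-machine structure of size
$O(m)$ that reports the $k$ points in a query orthant in $O(1+\log m+k)$ time.
\end{fact}

We apply this only to $m=O(\log^2n)$ points with coordinates and labels in
$\{1,\dots,m\}$. Every field of the structure, pointers included, then takes
$O(\log\log n)$ bits. For the linear-space theorem, one table look-up can replace
Fact~\ref{fact:dom}; see Appendix~\ref{sec:table}.

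\paragraph{Range Trees.}
Let $\rho$ be the least power of two with $\rho\ge\log^{\eps/3}n$. Let
$H=\lceil\log_\rho n\rceil$, and let $r$ be the least integer with $\rho^r>H$.
Then
\[
\log\rho=\Theta(\log\log n),\qquad H\log\rho=\Theta(\log n),\qquad r=O(1).
\]
For $0\le h\le H$, the range tree has a node $u=(h,j)$ of \emph{height} $h$ for
each nonempty set
\[
S(u)=\{p\in S:\lfloor p.z'/\rho^h\rfloor=j\}.
\]
Thus a node of height $h$ fixes all but the last $h$ digits of $z'$ in base
$\rho$, and each child fixes one more digit. There are $O(n)$ nodes, and the
nodes of each height partition $S$. Each leaf stores the coordinates of its one
point.

A \emph{run} $R$ is a sequence of consecutive siblings, and $S(R)$ is the union
of their sets. Any single node counts as a run. By following the paths to the
leaves $a$ and $b$, we partition the points with $z'\in[a,b]$ into $O(H)$ runs,
at most two per height, in $O(H)$ time. These runs comprise $O(\rho H)$ nodes.

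\section{Five-Sided Queries in Linear Space}
\label{sec:linear}

\paragraph{Base Structure.}
Let $t=\lceil\log^2n\rceil$. The \emph{base structure} of a node $u$ consists of
a $t$-shallow cutting $\cC(u)$ of $S(u)$ and the following data for each of its
lists. Three arrays give the numbers of the entries in $x$-, $y$- and $z$-order.
The positions of an entry in these arrays form its \emph{rank triple}. The rank
triples, labeled by entry numbers, are stored as in Fact~\ref{fact:dom}.

This costs $O(1)$ words per cell and $O(\log\log n)$ bits per entry. The whole
tree has $O(nH/t+n)=O(n)$ cells and $O(nH)$ entries, so the base structures
occupy $O(n)$ words.

To \emph{decode} an entry is to find the coordinates of its point, given the
node, the cell and the number of the entry.

\paragraph{Coloring Points.}
The next lemma provides the names used in decoding.

\begin{lemma}
\label{lem:color}
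For every integer $s\ge1$, the set $S$ can be colored with $O(sH)$ colors so
that, for every node $u$ and every orthant $Q$ with $|Q\cap S(u)|\le s$, the
points of $Q\cap S(u)$ have distinct colors.
\end{lemma}

\begin{proof}
Join two points by an edge if they lie together in such a set $Q\cap S(u)$. We
claim that every $X\subseteq S$ spans $O(sH|X|)$ edges.

For each node $u$, take an $s$-shallow cutting of $X\cap S(u)$, if this set is
nonempty. Suppose that $u$ and $Q$ give rise to an edge inside $X$. Then $Q$
contains at most $s$ points of $X\cap S(u)$, so it lies in a cell, and the two
endpoints share a list. The cutting has $O(|X\cap S(u)|)$ entries in lists of
length at most $cs$. Hence $u$ accounts for $O(s|X\cap S(u)|)$ edges. Each point
belongs to $H+1$ nodes, and the claim follows.

So every nonempty subgraph has a vertex of degree $O(sH)$. Remove such a vertex,
color the rest by induction, and give it a color that none of its neighbors has.
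\end{proof}

\paragraph{Decoding Points.}
We now use the colors to read off the digits of $z'$.

\begin{lemma}
\label{lem:decode}
With $O(n)$ additional words, every entry of every $\cC(u)$ can be decoded in
$O(\rho\log\log n)$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:color} with $s=c^2t$. A color takes $O(\log\log n)$ bits,
and each entry of each $\cC(u)$ stores the color of its point.

For $h\ge1$, let $\delta(h)$ be the largest of $1,\rho,\rho^2,\dots$ that divides
$h$. Each node $v$ of height $h\ge1$ gets a second cutting $\cD(v)$, a
$ct$-shallow cutting of $S(v)$. Its lists have at most $c^2t$ points, so no color
repeats within a list. For each list we store an array, sorted by color, that
holds for each point $p$ of the list
\[
\text{the color of $p$, \quad and \quad the first $\delta(h)$ digits of $p.z'$
not fixed by $v$.}
\]
These digits specify the descendant of $v$ at height $h-\delta(h)$ that contains
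$p$.

\emph{Procedure.} Consider an entry of a cell $C\in\cC(u)$, and let $p$ be its
unknown point. Read the color of $p$ and set $v=u$. While $v$ is not a leaf:
\begin{enumerate}
\item locate the orthant $C$ in $\cD(v)$, obtaining a cell $D$;
\item find the color of $p$ in the array of $D$ by binary search;
\item replace $v$ by the descendant specified there.
\end{enumerate}
Return the point stored in the leaf.

\emph{Correctness.} The invariant is $p\in S(v)\subseteq S(u)$. It implies
$|C\cap S(v)|\le|C\cap S(u)|\le ct$, so step~1 finds a cell $D\supseteq C$. Then
$p$ is in the list of $D$ and is the only point of its color there. Step~3
therefore preserves the invariant, and the final leaf stores $p$.

\emph{Time.} An iteration takes $O(\log\log n)$ time. Subtracting $\delta(h)$
from $h$ decreases the last nonzero base-$\rho$ digit of $h$ by one. Since
$h<\rho^r$, there are fewer than $r\rho=O(\rho)$ iterations.

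\emph{Space.} The cuttings $\cD(v)$ have $O(n)$ cells in total. At height $h$
they have $O(n)$ entries of $O(\delta(h)\log\rho)$ bits each. At most $H/\rho^i$
heights have $\delta(h)=\rho^i$, so $\sum_{h=1}^H\delta(h)\le rH$. Hence the
arrays take $O(nH\log\rho)=O(n\log n)$ bits, as do the colors stored in the
cuttings $\cC(u)$.
\end{proof}

\paragraph{Queries.}
The query procedure follows~\cite{Nekrich20}. We state it for runs so that it
also serves in Section~\ref{sec:fast}. The base structure of a run $R$, with its
cutting $\cC(R)$ of $S(R)$, is defined as for a node.

\begin{lemma}
\label{lem:query}
Suppose that all nodes, and possibly some other runs, have base structures whose
entries can be decoded in time $\tau\ge1$. Given a partition of the points with
$z'\in[a,b]$ into $g$ such runs, we can report the $k$ of these points that lie
in an orthant $Q$ in $O((g\log\log n+k)\tau)$ time. We can decide whether $k=0$
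in $O(g\tau\log\log n)$ time.
\end{lemma}

\begin{proof}
Visit each of the $g$ runs. A visit to $R$ begins by locating $Q$ in $\cC(R)$.

If a cell is found, its list contains $Q\cap S(R)$. Three binary searches, each
decoding $O(\log\log n)$ entries, count the points of the list with $x\le q_x$,
with $y\le q_y$, and with $z\le q_z$. A point of the list is in $Q$ exactly when
its rank triple is dominated by these three counts. We find these entries by
Fact~\ref{fact:dom} and decode them.

If no cell is found, the visit \emph{fails}. Then $S(R)$ contains more than $t$
output points; in particular, $R$ is not a leaf. We visit each node of $R$, or
each child if $R$ is a single node.

Every output point is reported exactly once and belongs to at most $H+2$ visited
runs. So at most $k(H+2)/t$ visits fail, and the number of visits is at most
\begin{equation}
\label{eq:visits}
g+\rho k(H+2)/t.
\end{equation}
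A visit costs $O(\tau\log\log n)$, plus $O(\tau)$ for each point it reports. The
reporting bound follows because $\rho H\log\log n=O(t)$. For emptiness, run the
same procedure, and answer ``nonempty'' as soon as it reports a point or a visit
fails. This takes at most $g$ visits.
\end{proof}

Use single nodes as the runs, so that $g=O(\rho H)$, and take
$\tau=O(\rho\log\log n)$ from Lemma~\ref{lem:decode}. The query time is
$O((\rho\log n+k)\rho\log\log n)$. Since $\rho^2\log\log n=O(\log^{\eps}n)$, this
proves the main theorem of~\cite{Nekrich20}.

\begin{theorem}
\label{thm:linear}
Any $n$ points in four dimensions can be stored in $O(n)$ words so that
five-sided reporting takes $O(\log^{1+\eps}n+k\log^{\eps}n)$ time and five-sided
emptiness takes $O(\log^{1+\eps}n)$ time.
\end{theorem}

\section{Faster Queries in Almost-Linear Space}
\label{sec:fast}

Now give every run a base structure. There are $O(\rho n)$ runs, and each point
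belongs to $O(\rho^2H)$ of them. So the cuttings $\cC(R)$ have $O(\rho^2nH)$
entries and $O(\rho^2nH/t+\rho n)=O(\rho^2n)$ cells, and the base structures take
$O(\rho^2n)$ words.

\paragraph{Decoding Points.}
Constant-time decoding leaves no time for point location, so we store pointers to
containing cells, as in~\cite{Nekrich20}. Only a constant number of steps are
made, and we can simply let the cells grow at each step.

\begin{lemma}
\label{lem:fast}
With $O(\rho^3n)$ additional words, every entry of every $\cC(R)$ can be decoded
in $O(1)$ time.
\end{lemma}

\begin{proof}
Consider an $s$-shallow cutting of a set $X$. Suppose that $X$ is partitioned by
some nodes, its \emph{targets}, and that each target has an $s'$-shallow cutting
with $s'\ge cs$. A cell $C$ of the first cutting contains at most $s'$ points of
any target, so it lies in a cell of that target's cutting. To \emph{link} the
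first cutting to the targets, we store with each $C$ an array of pointers to such
cells, one per target. Each entry of $C$ stores the index of the target that
contains its point, and the number of the point in the list of the corresponding
cell. Both values are at most $n$. In $O(1)$ time we can thus pass from an entry
to an entry for the same point in a target.

For $0\le i\le r$, put $b_i=\rho^{\rho^{i+1}}$ and $t_i=b_i^2$. For large $n$ we
have $b_0\ge H$, $t_0\ge ct$ and $t_{i+1}\ge ct_i$. Each node $u$ whose height
$h$ is a multiple of $\rho^i$ gets a $t_i$-shallow cutting $\cE_i(u)$ of $S(u)$.
We make two kinds of links.
\begin{itemize}
\item Each $\cC(R)$ is linked to the cuttings $\cE_0$ of the at most $\rho$ nodes
of $R$.
\item For $i<r$, each $\cE_i(u)$ is linked to the cuttings $\cE_{i+1}$ of the
descendants of $u$ at height $\rho^{i+1}\lfloor h/\rho^{i+1}\rfloor$. (If this
height is $h$, the only target is $u$.) There are at most $b_i$ targets.
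\end{itemize}
After $r+1=O(1)$ links, the height is a multiple of $\rho^r>H$. We are therefore
at a leaf, which stores the point.

Links of the first kind use at most $\rho$ pointers for each of $O(\rho^2n)$
cells, and $O(\log t_0)=O(\rho\log\rho)$ bits for each of $O(\rho^2nH)$ entries.
This is $O(\rho^3n)$ words.

For the second kind, fix $i<r$. Since $\rho^i\le H$, the cuttings $\cE_i$ occur
at $O(H/\rho^i)$ heights and have $O(nH/\rho^i)$ entries. An entry takes
$O(\log t_{i+1})=O(\rho^{i+2}\log\rho)$ bits, for a total of $O(\rho^2n)$ words.
If $u$ has $b(u)\le b_i$ targets, the cells and pointers of $\cE_i(u)$ take
\[
O\bigl((|S(u)|/t_i+1)\,b(u)\bigr)=O\bigl(|S(u)|/H+b(u)\bigr)
\]
words. The first terms sum to $O(n)$. The second terms sum to $O(\rho n)$,
because a node of height $h'$ can be a target only of its ancestors at heights
$h'+j\rho^i$ with $0\le j<\rho$. Finally, the cuttings $\cE_r$ occur only at
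leaves and take $O(n)$ words.
\end{proof}

\paragraph{Queries.}
Apply Lemma~\ref{lem:query} with $g=O(H)$ and $\tau=O(1)$. We have
$H\log\log n=O(\log n)$ and $\rho^3=O(\log^{\eps}n)$, which gives the second
result of~\cite{Nekrich20}.

\begin{theorem}
\label{thm:fast}
Any $n$ points in four dimensions can be stored in $O(n\log^{\eps}n)$ words so
that five-sided reporting takes $O(\log n+k)$ time and five-sided emptiness takes
$O(\log n)$ time.
\end{theorem}

To add a coordinate that queries bound on both sides, build a range tree of
degree $\rho$ on it and store the lower-dimensional structure for every run. The
space grows by a factor $O(\rho^2H)=O(\log^{1+\eps}n)$, and a query becomes
$O(H)$ queries on disjoint sets. Doing this $d-4$ times and rescaling $\eps$
gives the remaining result of~\cite{Nekrich20}.

\begin{theorem}
For constant $d\ge4$, any $n$ points in $d$ dimensions can be stored in
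$O(n\log^{d-4+\eps}n)$ words so that $(2d-3)$-sided reporting queries (one-sided
in three fixed coordinates), and in particular dominance queries, take
$O(\log^{d-3}n/(\log\log n)^{d-4}+k)$ time.
\end{theorem}

\section{Conclusions}

The linear-space bound rests on two observations. An orthant with few points in a
node has few points in every descendant, and a single coloring with
polylogarithmically many colors distinguishes the points in all such orthants.
Both the coloring and the space analysis need shallow cuttings with a linear
number of entries, which four-dimensional orthants do not have in general. The
argument therefore leaves open Nekrich's question~\cite{Nekrich20} of whether
five-dimensional dominance reporting admits linear space and polylogarithmic
query time.

\appendix
\section{Reporting in a Short List by Table Look-Up}
\label{sec:table}

This optional variant shows that Theorem~\ref{thm:linear} needs no cited result
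other than Fact~\ref{fact:cut}. In Section~\ref{sec:linear}, take instead
$t=\lfloor\log n/(8c\log\log n)\rfloor=\Theta(H)$. The rank triples of a list
then fit in $\frac38\log n$ bits. Together with the length of the list and the
three counts computed by a query, they fit in $\frac12\log n$ bits. One global
table with $O(\sqrt n)$ rows, each holding at most $ct$ entry numbers, therefore
replaces Fact~\ref{fact:dom}.

There are still $O(nH/t+n)=O(n)$ cells, and Lemmas~\ref{lem:color}
and~\ref{lem:decode} hold unchanged. By~\eqref{eq:visits}, a query makes
$O(\rho(H+k))$ visits. It thus takes
$O(\rho^2(\log\log n)^2(H+k))=O(\log^{1+\eps}n+k\log^{\eps}n)$ time.

\end{document}
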